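\documentclass[envcountsect,envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\spnewtheorem{properties}[theorem]{Properties}{\bfseries}{\rmfamily}
\spnewtheorem{myquestion}[theorem]{Question}{\bfseries}{\itshape}
\spnewtheorem{reduction}[theorem]{Reduction}{\bfseries}{\rmfamily}
\newcommand\myparagraph[1]{\smallskip\noindent{\bf #1}}

\def\NP{\textsc{NP}}
\def\IS{\textsc{IndependentSet}}
\def\DelHits#1{\textsc{DelayedHits}(#1)}
\def\Single{\mathrm{Single}}
\def\Double{\mathrm{Double}}
\def\Test{\mathrm{Test}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\at#1{\langle #1\rangle}

\begin{document}

\title{Caching with Delayed Hits Is Hard,\\ Already for Delay Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \emph{caching with delayed hits}, a missing page needs $Z$ time steps to
arrive, requests for it queue up in the meantime, and the objective is the
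total waiting time. For $Z=1$ this is classical paging, whose offline optimum
is found by Belady's rule. We settle the complexity of the offline problem for
all larger delays: it is \NP-hard for every fixed $Z\ge2$, although all pages
have the same size and the same delay. It is also W[1]-hard with respect to the
cache size. When $Z$ is a part of the input, we determine the approximability
almost exactly. The ratio $\frac32(Z+1)$ can be achieved in polynomial time,
while the ratio $Z^{1-\varepsilon}$ is \NP-hard to achieve even for a cache
that holds one page.
\end{abstract}

\section{Introduction}

\emph{Caching}, or \emph{paging}, is the problem of deciding which pages to
keep in a fast memory that has room for only $k$ of them. The classical model
assumes that a missing page is loaded before the next request comes. In network
caches this assumption often fails. A fetch may take much longer than the time
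between two requests, and a page may be requested again while it is on its way.

Atre, Sherry, Wang and Berger~\cite{atre} captured this effect in the model of
\emph{caching with delayed hits}. An instance consists of the cache size~$k$,
the \emph{delay}~$Z$, and a sequence of $T$ steps, each of which requests one
page or is idle. The cache starts empty. Every step has two parts. First, if a
fetch was started $Z$ steps earlier, its page \emph{arrives} and all requests
waiting for this page are answered. The service may store the page, evicting
another one if the cache is full; the cache changes in no other way. Second,
the request of the step is examined. It is
\begin{itemize}
\item a \emph{hit} if its page is in the cache, and then it is answered at once;
\item a \emph{delayed hit} if its page is being fetched, and then it waits for
the arrival;
\item a \emph{miss} otherwise, and then it starts a fetch and waits for the
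arrival.
\end{itemize}
The \emph{latency} of a request is the number of steps it waits: $0$ for a hit,
between $1$ and $Z-1$ for a delayed hit, and $Z$ for a miss. The goal is to
minimize the total latency.

The model just described uses the \emph{optional policy}, as an arriving page
may bypass the cache. Under the \emph{forced policy}, every arriving page has
to be stored. For $Z=1$ we obtain the two usual versions of paging.

\myparagraph{Previous work.}
We study the \emph{offline} problem, in which the whole sequence is given. Its
optimum is the benchmark for replacement policies. For $Z=1$ it is computed by
Belady's rule~\cite{belady}, and the problem stays polynomial if pages have
different fault costs~\cite{servers}. Atre et al.~\cite{atre} showed that
Belady's rule does not minimize latency in their model. They formulated the
offline problem as an integral multi-commodity flow problem and used its linear
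relaxation to bound the optimum. The online problem is now well understood for
deterministic algorithms: Manohar and Williams~\cite{manohar} proved a lower
bound of $\Omega(kZ)$ on the competitive ratio, and Gurushankar, Singer and
Subercaseaux~\cite{gurushankar} proved that LRU is $O(kZ)$-competitive.

The complexity of the offline problem has remained open. To our knowledge,
neither a polynomial-time algorithm nor a hardness result was known for any
$Z\ge2$. Caching is \NP-hard if pages have different sizes, as shown by Chrobak
et al.~\cite{chrobak} and, for sizes at most three, by Folwarczn\'y and
Sgall~\cite{fs}. Here, however, all pages have the same size. Paging with time
windows or delay costs~\cite{gupta} is a different problem, in which the
service chooses to postpone requests and loading is instantaneous.

\myparagraph{Contribution.}
We show that classical paging is the only tractable case among the fixed
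delays, unless $\textsc{P}=\NP$.

\begin{theorem}\label{thm:fixed}
For every fixed $Z\ge2$ and under each of the two policies, offline caching
with delayed hits is \NP-hard. It is also W[1]-hard with respect to the cache
size~$k$. Unless the Exponential Time Hypothesis fails, it cannot be solved in
time $f(k)\,T^{o(k)}$ for any computable function~$f$.
\end{theorem}

The last bound is tight up to a constant factor in the exponent. Indeed, a
dynamic program that records the content of the cache and which of the last $Z$
steps started a fetch runs in time $2^Z\,T^{k+O(1)}$. The second theorem shows
that with long delays even approximation is hard, and a small cache does not
help.

\begin{theorem}\label{thm:approx}
Let $Z$ be a part of the input.
\begin{enumerate}[label=(\alph*)]
\item For every $\varepsilon>0$, it is \NP-hard to approximate the minimum
latency within the factor $Z^{1-\varepsilon}$. This holds for $k=1$ under the
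optional policy and for $k=2$ under the forced policy.
\item Under the optional policy, there is a polynomial-time algorithm with
approximation ratio $\frac32(Z+1)$ for arbitrary~$k$.
\end{enumerate}
\end{theorem}

\myparagraph{Relation to general caching.}
The proof of Theorem~\ref{thm:fixed} is built on the key idea of Folwarczn\'y
and Sgall~\cite{fs}. They cut the request sequence into blocks in which every
cache slot can save a fixed amount, so that a good service has no slot to
spare. They request the gadgets in the same order in all blocks, so that slots
can pass between gadgets in only one direction. Finally, they replicate the
gadgets and use a potential function to show that the remaining freedom does
not help. We take over all three steps, as well as their way of treating the
forced policy. A similar repetition argument appears in lower bounds for graphs
of bounded treewidth~\cite{lms}.

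Their conflicts come from page sizes, and we need two new ingredients instead.
The first is a test of three requests which two cached pages cannot both pass.
It exploits that a hit starts no fetch; that a hit can be harmful was observed
in~\cite{manohar}. The second is the use of delayed hits to move any two pages
next to each other without breaking the one-way order.

\myparagraph{Open problems.}
For a fixed delay, Theorem~\ref{thm:approx}(b) gives a constant ratio, while
our lower bound concerns only exact solutions.
\begin{myquestion}
Does caching with delayed hits have a PTAS for every fixed~$Z$?
\end{myquestion}
In a variant of the model, each delayed hit starts a fetch of its own.
Theorem~\ref{thm:fixed} holds there too (Remark~\ref{rem:variants}), but the
proof of Theorem~\ref{thm:approx}(a) does not carry over.
\begin{myquestion}
Is there a constant-factor approximation for this variant when $Z$ is a part of
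the input?
\end{myquestion}

\myparagraph{Outline.}
Section~\ref{sec:reduction} describes the reduction for a fixed delay under the
optional policy, and Section~\ref{sec:proof} proves it correct.
Section~\ref{sec:long} treats unbounded delays under the same policy.
Section~\ref{sec:forced} transfers both lower bounds to the forced policy.

\section{Reduction}\label{sec:reduction}

Fix $Z\ge2$. We reduce the first of the following problems to the second one.

\medskip\noindent
\begin{tabular}{lp{9.5cm}}
\textit{Problem:} & \IS\\
\textit{Instance:} & A graph $G$ and an integer $K$.\\
\textit{Question:} & Does $G$ have $K$ pairwise non-adjacent vertices?\\[1.5ex]
\textit{Problem:} & \DelHits{$Z$, \textit{policy}}\\
\textit{Instance:} & A request sequence, a cache size $k$, and a bound $\Lambda$.\\
\textit{Question:} & Is there a service under the given policy whose total
latency with delay $Z$ is at most $\Lambda$?
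\end{tabular}
\medskip

The problem \IS{} is \NP-hard and W[1]-hard with respect to~$K$~\cite{df}.
Under the Exponential Time Hypothesis, it cannot be solved on $n$-vertex graphs
in time $f(K)\,n^{o(K)}$ for any computable~$f$~\cite{chen}.

Informally, each vertex owns a page, and the $K$ cached pages select $K$
vertices. Each edge is checked by a test that fails if both its endpoints are
selected. The service can change its selection on the way, but only towards
vertices with larger numbers. We repeat the tests so many times that some
complete run of them sees no change.

\begin{reduction}\label{red:fixed}
Let $G$ have vertices $1,\dots,n$ and $m$ edges. We may assume $n\ge3$, $m\ge1$
and $1\le K\le n$. Put $H=n^2$. The instance $\II_G$ of
\DelHits{$Z$, optional} has cache size $k=K$ and the following pages and
requests.
\end{reduction}

\myparagraph{Pages.}
There are \emph{vertex-pages} and \emph{dummy pages}. Each dummy page is
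requested only once. At any time, each vertex \emph{owns} one vertex-page, and
different vertices own different pages. The ownership changes only in tests.

\myparagraph{Request sequence.}
The sequence is a concatenation of \emph{stations}. A station has $2Z+3$ steps,
numbered from~$1$. Table~\ref{tab:stations} lists the three types of stations
and their requests on vertex-pages. Every other step requests a new dummy page.

\begin{table}
\caption{The stations}\label{tab:stations}
\centering
\begin{tabular}{|l|l|l|}
\hline
Station & Requests on vertex-pages & Worth\\
\hline
$\Single(w)$ & step $1$: the page of $w$ & $Z$ for $w$\\
\hline
$\Double(w)$ & steps $1$ and $Z$: the page of $w$ & $Z+1$ for $w$\\
\hline
$\Test(u,v)$, $u<v$ & step $2$: a new vertex-page $p$ & \\
 & step $Z+1$: the page $q$ of $u$ & $Z$ for $u$\\
 & step $Z+2$: the page $r$ of $v$ & $Z$ for $v$\\
\hline
\end{tabular}
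\end{table}

At the end of $\Test(u,v)$, the vertex $u$ becomes the owner of~$p$ and the
vertex $v$ becomes the owner of~$q$. The page $r$ is never requested again. The
stations $\Single(w)$ and $\Double(w)$ are \emph{visits} to~$w$. The station
$\Test(u,v)$ is a visit both to $u$ and to~$v$.

The \emph{block} of an edge $e=\{u,v\}$ with $u<v$ consists of
\begin{enumerate}
\item the station $\Test(u,v)$;
\item the \emph{first sweep}: $\Double(w)$ for all $w\notin e$, in increasing
order;
\item the \emph{second sweep}: for all $w$ in increasing order, $\Double(w)$ if
$w\in e$ and $\Single(w)$ if $w\notin e$.
\end{enumerate}
Thus a block visits each vertex twice, and the two visits together are worth
$2Z+1$. A \emph{phase} consists of one block for each edge, in any order. The
whole sequence is the \emph{initial sweep} $\Single(1),\dots,\Single(n)$
followed by $H$ phases. It has $d=mH$ blocks and $O(Zmn^3)$ steps.

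\myparagraph{Preliminaries for the proof.}
The \emph{savings} of a service are the amount by which its latency is smaller
than the latency $\Lambda_0$ of serving the sequence with no hits. We set
$$\Lambda=\Lambda_0-dK(2Z+1).$$

Every fetch of a vertex-page arrives in the station where it started, at the
latest in step $2Z+2$. Hence the first request of a station on any page is
either a hit or a miss, and savings can be counted station by station. The
first request ever on a page is a miss. In particular, nothing is saved on
dummy pages, on the request on $p$ in a test, or in the initial sweep.

A visit to $w$ is \emph{successful} if its first request on the page of $w$ is
a hit. An unsuccessful visit saves nothing. For $\Double(w)$ this is because
the page misses in step~$1$ and arrives in step $Z+1$, so the two requests have
latencies $Z$ and~$1$. A successful visit saves at most its worth, with
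equality if all its requests on the page of $w$ are hits.

\myparagraph{How the test works.}
For $Z=2$, the pages $p,q,r$ are requested in three consecutive steps. A slot
that holds $q$ can serve it and then take $p$, which arrives one step later. A
slot that holds $r$ can serve it and then take $q$, which also arrives one step
later. However, $q$ arrives only if it was a miss. So either endpoint of the
edge can keep its slot through the test, but not both.

\section{Proof of Correctness}\label{sec:proof}

We show that $G$ has an independent set of size $K$ exactly when some service
of $\II_G$ saves at least $dK(2Z+1)$. We begin by constructing the service.

\begin{lemma}\label{l:easy}
If $G$ has an independent set $W$ of size $K$, then some service of $\II_G$
saves $dK(2Z+1)$.
\end{lemma}

\begin{proof}
In the initial sweep we store the pages of the vertices of $W$ as they arrive.
From then on, we maintain that between stations the cache consists of the pages
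owned by~$W$. This requires an action only in a station $\Test(u,v)$ with an
endpoint in~$W$. All arrivals not mentioned below bypass the cache.

If $u\in W$, then $v\notin W$. The page $q$ is hit in step $Z+1$. The page $p$
arrives in step $Z+2$ and replaces~$q$.

If $v\in W$, then $u\notin W$, so $q$ misses in step $Z+1$. The page $r$ is hit
in step $Z+2$. The page $q$ arrives in step $2Z+1\ge Z+3$ and replaces~$r$.

In each block, both visits to each vertex of $W$ save their full worth, and the
other visits save nothing. Hence each block saves $K(2Z+1)$.
\qed
\end{proof}

The converse takes several lemmata. We isolate the facts about the cache that
they use, since Section~\ref{sec:forced} needs the same argument for a modified
instance. The content of the cache \emph{at} a step is its content when the
request of that step is examined. A \emph{checkpoint} is the last step of a
station or step $Z+2$ of a test.

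\begin{properties}\label{props}
Every service satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item\label{p:cap} At a checkpoint, the cache contains at most $K$
vertex-pages.
\item\label{p:keep} If a visit to $w$ is successful, then the page of $w$ is in
the cache from the last step of the previous visit to $w$ until the hit.
\item\label{p:test} Within a test, $p$ arrives exactly once, in step $Z+2$ or
earlier, and $q$ does not arrive if its request is a hit.
\end{enumerate}
\end{properties}

\begin{lemma}\label{l:props}
The instance $\II_G$ has Properties~\ref{props}.
\end{lemma}

\begin{proof}
Property~\ref{p:cap} holds as $k=K$. For~\ref{p:keep}, all earlier fetches of
the page have arrived before the last step of the previous visit to~$w$, and
the page is not requested between the two visits. So it cannot enter the cache
in the period in question. Property~\ref{p:test} holds as $p$ is new and each
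of $p,q$ is requested once in the test.
\qed
\end{proof}

For the rest of the section, fix a service that saves at least $dK(2Z+1)$. For
a block~$B$, let $X_B$ be the set of vertices whose first visit in $B$ is
successful, and let $Y_B$ be the set of vertices whose second visit in $B$ is
successful. The first lemma says that no slot is ever spare.

\begin{lemma}\label{l:tight}
Every block $B$ of an edge $e$ satisfies
$$|X_B|=|Y_B|=|X_B\setminus e|+|Y_B\cap e|=K.$$
\end{lemma}

\begin{proof}
Write $X=X_B$ and $Y=Y_B$. By~\ref{p:keep}, the cache contains
\begin{itemize}
\item the pages of $X$ at the last step before $B$;
\item the pages of $X\setminus e$ and of $Y\cap e$ at the last step of the test;
\item the pages of $Y$ at the last step of the first sweep.
\end{itemize}
These steps are checkpoints, so each of the three quantities in the lemma is at
most~$K$. The savings in $B$ are at most
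\begin{align*}
&Z|X\cap e|+(Z+1)|X\setminus e|+Z|Y\setminus e|+(Z+1)|Y\cap e|\\
&\qquad=Z|X|+Z|Y|+\bigl(|X\setminus e|+|Y\cap e|\bigr)\le K(2Z+1).
\end{align*}
The $d$ blocks together save at least $dK(2Z+1)$. Thus equality holds in every
block, and all three quantities equal~$K$.
\qed
\end{proof}

In particular,
\begin{equation}\label{e:same}
|X_B\cap e|=|Y_B\cap e|.
\end{equation}
The second lemma describes the effect of a test.

\begin{lemma}\label{l:test}
Let $B$ be a block of the edge $e=\{u,v\}$ with $u<v$. Then $X_B$ does not
contain both $u$ and~$v$. Moreover, if $u\in Y_B$, then $u\in X_B$.
\end{lemma}

\begin{proof}
Let $x_u,x_v,y_u,y_v\in\{0,1\}$ indicate the membership of $u$ and $v$ in $X_B$
and~$Y_B$. Consider the cache at step $Z+2$ of the test.
\begin{itemize}
\item It contains the pages of $X_B\setminus e$, by~\ref{p:keep}. There are
$K-x_u-x_v$ of them.
\item If $x_v=1$, it contains $r$, which is hit in this step.
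\item If $y_u=1$, it contains $p$. Indeed, $p$ is in the cache at the end of
the test by~\ref{p:keep}, and it does not arrive after step $Z+2$
by~\ref{p:test}.
\item If $x_u=y_v=1$, it contains $q$. Indeed, $q$ is in the cache at the end
of the test by~\ref{p:keep}, and it does not arrive during the test
by~\ref{p:test}.
\end{itemize}
All these pages are distinct. By~\ref{p:cap} we get
$(K-x_u-x_v)+x_v+y_u+x_uy_v\le K$, that is,
$$y_u+x_uy_v\le x_u.$$
This gives $y_u\le x_u$. If $x_u=x_v=1$, then $y_u=y_v=1$ by~\eqref{e:same},
and the inequality reads $2\le1$.
\qed
\end{proof}

Next we show that slots move in one direction only. Let $[i]=\{1,\dots,i\}$.
For two sets $X,Y$ of $K$ vertices, write $X\preceq Y$ if
$|Y\cap[i]|\le|X\cap[i]|$ for all $i\in[n]$.

\begin{lemma}\label{l:order}
Every block $B$ satisfies $X_B\preceq Y_B$. If $B$ is followed by a block $B'$,
then $Y_B\preceq X_{B'}$.
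\end{lemma}

\begin{proof}
Let $e=\{u,v\}$ with $u<v$ be the edge of $B$. Write $X=X_B$ and $Y=Y_B$, and
fix $i\in[n]$.

Consider the checkpoint at which the test and the first-sweep visits to all
vertices of $[i]\setminus e$ have just been completed. By~\ref{p:keep}, the
cache contains the pages of the three disjoint sets
$$(Y\setminus e)\cap[i],\qquad (X\setminus e)\setminus[i],\qquad Y\cap e.$$
Their total size is at most $K=|X\setminus e|+|Y\cap e|$. Hence
$$|(Y\setminus e)\cap[i]|\le|(X\setminus e)\cap[i]|.$$
We also have $|Y\cap e\cap[i]|\le|X\cap e\cap[i]|$. This is trivial for $i<u$,
follows from Lemma~\ref{l:test} for $u\le i<v$, and follows from~\eqref{e:same}
for $i\ge v$. The sum of the two inequalities gives $X\preceq Y$.

Now consider the last step of the visit to $i$ in the second sweep.
By~\ref{p:keep}, the cache contains the pages of $X_{B'}\cap[i]$ and of
$Y\setminus[i]$. Thus $|X_{B'}\cap[i]|+K-|Y\cap[i]|\le K$, which gives
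$Y\preceq X_{B'}$.
\qed
\end{proof}

A potential function now yields a phase in which no slot moves.

\begin{lemma}\label{l:hard}
If some service of $\II_G$ saves at least $dK(2Z+1)$, then $G$ has an
independent set of size~$K$.
\end{lemma}

\begin{proof}
For a set $X$ of $K$ vertices, define
$$\Phi(X)=\sum_{w\in X}w=K+\sum_{i=1}^{n}\bigl(K-|X\cap[i]|\bigr).$$
If $X\preceq Y$ and $X\ne Y$, then $\Phi(X)<\Phi(Y)$. The values of $\Phi$ are
integers between $1$ and~$n^2$. By Lemma~\ref{l:order}, the set $X_B$ therefore
changes at most $n^2-1$ times as $B$ runs through the blocks. As there are
$H=n^2$ phases, in one of them all blocks have the same set $X_B=W$. This phase
contains a block of every edge, so $W$ is independent by Lemma~\ref{l:test}.
\qed
\end{proof}

The reduction runs in polynomial time and sets $k=K$. Hence
Lemmata~\ref{l:easy} and~\ref{l:hard} prove all claims of
Theorem~\ref{thm:fixed} for the optional policy.

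\begin{remark}\label{rem:variants}
The proof is insensitive to several details of the model. The instance has no
idle steps. Properties~\ref{props} remain true if pages may be evicted at any
time. They also remain true if each delayed hit starts a fetch of its own,
because such a fetch arrives in step $2Z$ of the same station. The service of
Lemma~\ref{l:easy} is valid in both variants.
\end{remark}

\section{Unbounded Delay}\label{sec:long}

In this section we prove Theorem~\ref{thm:approx} for the optional policy. For
the lower bound we use \emph{marked instances}. In such an instance some
requests are marked, and each marked request is the last request on its page.
The instance is \emph{feasible} if some service hits all marked requests. We
first show that feasibility is \NP-hard for $k=1$, and then turn it into a
large gap in latency.

Satisfiability is \NP-hard for CNF formulas in which each variable has at most
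three occurrences~\cite{tovey}. We delete tautological clauses and repeated
literals, eliminate variables that occur with only one sign, and flip signs
where necessary. Afterwards each variable occurs negated in exactly one clause
and unnegated in one or two other clauses.

We represent a variable by one long interval that overlaps two short ones, a
device familiar from job interval selection (see, e.g.,~\cite{spieksma}). A
clause is represented by a page whose requests alternate between misses and
delayed hits. One hit swaps the two roles for the rest of the sequence. In this
way the page remembers that its clause is satisfied without occupying the
cache.

\begin{reduction}\label{red:marked}
Let $\psi$ be such a formula with variables $x_1,\dots,x_n$ and clauses
$1,\dots,m$. Put $D=2m+6$ and $h=(n+2)D$. The marked instance $\JJ_\psi$ has
cache size~$1$, delay $N=2h$, and the following requests. All other steps are
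idle.
\end{reduction}

For $0\le o<h$, we write $\at{j,o}$ for the step $jh+o$ and say that it has
\emph{row}~$j$ and \emph{offset}~$o$. A fetch started at $\at{j,o}$ arrives at
$\at{j+2,o}$. For a clause $c$ and a variable $x_i$, define
$$
[\lambda_{c,i},\rho_{c,i}]=
\begin{cases}
[1,4] & \text{if $c$ contains $\neg x_i$,}\\
[2,2] & \text{if $c$ is the first clause containing the literal $x_i$,}\\
[3,3] & \text{if $c$ is the second clause containing the literal $x_i$,}\\
[c+4,\,c+m+5] & \text{otherwise.}
\end{cases}
$$

\myparagraph{Clause-pages.}
Each clause $c$ has a page $g_c$. For $i=1,\dots,n$, it is requested at
$$\at{4i,\,iD+\lambda_{c,i}},\quad \at{4i+1,\,c},\quad
\at{4i+2,\,iD+\rho_{c,i}},\quad \at{4i+3,\,c}.$$
Its last request is at $\at{4n+5,\,c}$ and is marked.

\myparagraph{Guards.}
A \emph{guard at} $\at{j,o}$ is a new page with an unmarked request at
$\at{j-2,o}$ and a marked request at $\at{j,o}$. We place guards at
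$$\at{4i,\,iD}\ \ (2\le i\le n),\qquad
\at{4i+2,\,iD+m+5}\ \ (1\le i\le n),\qquad \at{4n+5,\,0}.$$

No two requests share a step. For fixed $i$, the values $\lambda_{c,i}$ are
distinct, the values $\rho_{c,i}$ are distinct, and all of them lie in
$\{1,\dots,D-1\}\setminus\{m+5\}$. In even rows, the guards use only offsets
congruent to $0$ or $m+5$ modulo~$D$, each at most once per row. In odd rows,
they use only the offset~$0$.

The requests on $g_c$ in adjacent rows are less than $N$ steps apart. Its
requests in rows $j$ and $j+2$ are at least $N$ steps apart, since the offset
does not decrease. Consequently,
\begin{itemize}
\item[($*$)] if $g_c$ misses in a row $j\le 4n+2$, then its request in row
$j+1$ is a delayed hit, and its request in row $j+2$, if there is one, is a hit
or a miss.
\end{itemize}

\begin{lemma}\label{l:marked}
If $\psi$ is satisfiable, then $\JJ_\psi$ is feasible. Conversely, if some
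service hits all marked requests, then $\psi$ is satisfiable. The converse
holds even if the service may evict pages at any time.
\end{lemma}

\begin{proof}
$\Rightarrow$ Take a satisfying assignment and choose a true literal in each
clause. We store each guard when it arrives, which is in the step of its marked
request. If the literal chosen in $c$ belongs to $x_i$, we store $g_c$ when it
arrives at $\at{4i+2,\,iD+\lambda_{c,i}}$ and when it arrives at
$\at{4n+5,\,c}$. We store nothing else.

We check that these two arrivals take place. By~($*$), the page $g_c$ misses in
all even rows up to~$4i$, which gives the first arrival. The intervals of the
literals chosen for $x_i$ are disjoint and end before $m+5$. Hence $g_c$ stays
in the cache until its request in row $4i+2$, which is a hit. It is evicted at
the latest by the guard in the same row. Its request in row $4i+3$ is thus a
miss, and by~($*$) it misses in all further odd rows up to $4n+3$. The last of
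these misses gives the second arrival, and the marked request is a hit.

$\Leftarrow$ The cache holds one page, so no clause-page is in the cache at the
marked request of a guard. Consider the first hit on $g_c$, which exists as its
last request is marked. By~($*$), the earlier requests on $g_c$ are misses in
even rows and delayed hits in odd rows. The first hit is therefore in an even
row or is the marked request. The page is in the cache throughout the period
from the arrival caused by its preceding miss until this hit.

If the hit is in row $4i$, then $i\ge2$ and this period contains $\at{4i,iD}$.
If it is the marked request, the period starts in row $4n+4$ and contains
$\at{4n+5,0}$. Both cases are excluded by guards. So the hit is in a row
$4i+2$, and the period consists of the offsets from $iD+\lambda_{c,i}$ to
$iD+\rho_{c,i}$ in this row. It avoids the guard at the offset $iD+m+5$, so
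$x_i$ or $\neg x_i$ occurs in~$c$. Choose this literal for~$c$. The periods of
different clauses are disjoint, and $[1,4]$ meets both $[2,2]$ and $[3,3]$.
Thus we never choose both $x_i$ and $\neg x_i$, and $\psi$ is satisfiable.
\qed
\end{proof}

The next lemma creates the gap. It holds under either policy.

\begin{lemma}\label{l:stretch}
Given a marked instance with $T$ steps and delay $N$, and an integer $L\ge1$,
we can construct in time polynomial in $T$, $N$ and $L$ an instance with the
same cache size and delay $Z=NL$ as follows. If the marked instance is
feasible, the minimum latency is at most $TZ$. Otherwise it is at least
$L(L+1)/2$.
\end{lemma}

\begin{proof}
Move the request of step $t$ to step $tL$. If it is marked, repeat it in all
the steps $tL,\dots,tL+L-1$; we call these requests a \emph{burst}. The
remaining steps are idle.

Suppose a service hits all marked requests, and make the same decisions in the
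new instance. The cache changes only at multiples of $L$, so all requests in
bursts are hits. There are at most $T$ other requests, each of latency at
most~$Z$.

Conversely, take a service of the new instance with latency less than
$L(L+1)/2$. Consider the first request of a burst. This request and all earlier
requests on its page are at multiples of $L$, so their fetches arrive at
multiples of~$L$. If it is not a hit, the page arrives at least $L$ steps
later, and the burst has latency at least $L+(L-1)+\dots+1$. Hence every burst
starts with a hit.

By induction on time, all fetches start at multiples of~$L$. Indeed, as long as
this holds, the cache changes only at multiples of $L$, so the rest of each
burst consists of hits. The service, read at the multiples of $L$, thus serves
the marked instance and hits all marked requests.
\qed
\end{proof}

We apply Lemma~\ref{l:stretch} to $\JJ_\psi$ with
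$L=(2TN^2)^{\lceil1/\varepsilon\rceil}$. For fixed $\varepsilon$, this is
polynomial in the size of~$\psi$. As $Z^\varepsilon\ge 2TN^2$, we have
\begin{equation}\label{e:gap}
Z^{1-\varepsilon}\cdot TZ=\frac{TN^2L^2}{Z^\varepsilon}\le\frac{L^2}{2}
<\frac{L(L+1)}2.
\end{equation}
So a $Z^{1-\varepsilon}$-approximation decides whether $\psi$ is satisfiable.
This proves Theorem~\ref{thm:approx}(a) for the optional policy. It remains to
give the algorithm.

\begin{proof}[of Theorem~\ref{thm:approx}(b)]
One fetch answers one request of latency $Z$ and possibly further requests of
distinct smaller latencies. Hence a service with $M$ misses has latency between
$MZ$ and $MZ(Z+1)/2$. Let $M^*$ be the number of misses of an optimal service.
It suffices to find a service with at most $3M^*$ misses.

Split the steps into \emph{epochs} $1,\dots,J$ of $Z$ consecutive steps, and
let $R_i$ be the set of pages requested in epoch~$i$. A \emph{plan} is a
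sequence $P_1,\dots,P_J$ of sets of at most $k$ pages. With $P_0=\emptyset$,
its cost is
$$\sum_{i=1}^J|R_i\setminus P_i|+\sum_{i=1}^J|P_i\setminus P_{i-1}|.$$

A cheapest plan is found by a minimum-cost flow. Take a path $z_0,\dots,z_J$ of
free arcs with unbounded capacity. For each page $p$ and epoch $i$, add an arc
$a_{p,i}$ of capacity one, with cost $-1$ if $p\in R_i$ and $0$ otherwise. Its
tail is reached from $z_{i-1}$ at cost~$1$ and, for $i>1$, from the head of
$a_{p,i-1}$ at cost~$0$. Its head leads to $z_i$ at cost~$0$. An integral flow
of value $k$ from $z_0$ to $z_J$ defines a plan by letting $p\in P_i$ whenever
$a_{p,i}$ is used. The cost of this plan is at most the cost of the flow plus
$\sum_i|R_i|$, and every plan arises from a flow for which equality holds.

Some plan costs at most $3M^*$. Let $P_i$ be the cache of the optimal service
at the first step of epoch~$i$. Each arrival contributes at most one to the
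second sum. If $p\in R_i\setminus P_i$, consider the first request on $p$ in
epoch~$i$. If it is a hit, then $p$ arrived in epoch~$i$. Otherwise it waits
for an arrival of $p$ in epoch $i$ or $i+1$. Thus each arrival contributes at
most two to the first sum. There are $M^*$ arrivals.

Finally, we follow a cheapest plan. In epoch $i$, we store an arriving page if
and only if it belongs to~$P_i$. If the cache is full, we evict a page
outside~$P_i$. Two misses on the same page are at least $Z$ steps apart, so a
page misses at most once per epoch. Hence the first sum pays for all misses on
pages outside the current set~$P_i$. Now consider a maximal run of epochs with
$p\in P_i$. After a miss on $p$ in this run, the page is being fetched or is in
the cache until the run ends. So the run contains at most one miss on~$p$, and
the second sum pays for it.
\qed
\end{proof}

\section{Forced Policy}\label{sec:forced}

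As in~\cite{fs}, we enlarge the cache and let dummy pages occupy the extra
space. The delay requires care, because the dummy pages have to arrive at the
right steps.

\begin{lemma}\label{l:forced1}
Theorem~\ref{thm:fixed} holds under the forced policy.
\end{lemma}

\begin{proof}
We change Reduction~\ref{red:fixed} in two ways. The cache size is $K+1$. In
each test, $p$ is requested in step~$1$ and a dummy page in step~$2$. Savings
are counted as before.

Now a dummy page arrives at every checkpoint: it was requested in step $Z+3$ of
the station or in step~$2$ of the test. It has to be stored, so
Property~\ref{props}\ref{p:cap} holds. Properties~\ref{p:keep}
and~\ref{p:test} hold for the same reasons as before. Hence
Lemmata~\ref{l:tight}--\ref{l:hard} apply without change.

For the other direction, let $W$ be an independent set of size~$K$. We
\emph{protect} each page in the steps in which the service of
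Lemma~\ref{l:easy} holds it, with two adjustments in a station $\Test(u,v)$. If
$u\in W$, then $p$ is protected from its arrival, which is now in step $Z+1$.
If $v\in W$, then $r$ is protected only up to step $Z+2$. In every step, at most
$K$ pages other than the arriving one are protected. So we can store each
arriving page and, if the cache is full, evict an unprotected one.

At the end of the initial sweep and of every later station, the cache consists
of the $K$ pages owned by $W$ and the dummy page that has just arrived. In
particular, $q$ misses in every test with $u\notin W$, as the service of
Lemma~\ref{l:easy} requires. The savings are again $dK(2Z+1)$.
\qed
\end{proof}

\begin{lemma}\label{l:forced2}
Theorem~\ref{thm:approx}(a) holds under the forced policy with $k=2$.
\end{lemma}

\begin{proof}
We turn $\JJ_\psi$ into a marked instance $\JJ'_\psi$ with cache size~$2$ and
delay $2N-1$. Step $t$ of $\JJ_\psi$ becomes step $2t$, and step $2t+1$
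requests a new dummy page. An original page that misses in step $2t$ arrives in
step $2(t+N)-1$. This is just before the copy of step $t+N$, as in~$\JJ_\psi$.
A dummy page arrives in every step $2t$ with $t>N$, and no page arrives before
step $2N+1$.

Take any forced service of $\JJ'_\psi$. At each even step its cache holds at
most one original page. These contents form an optional service of $\JJ_\psi$
with the same hits, which may evict pages at any time. So if $\JJ'_\psi$ is
feasible, then $\psi$ is satisfiable by Lemma~\ref{l:marked}.

Conversely, let $\psi$ be satisfiable and take an optional service of
$\JJ_\psi$ that hits all marked requests. The first two steps of $\JJ_\psi$ are
idle, so the cache in $\JJ'_\psi$ is full of dummy pages before the first
original page arrives. We maintain that the original pages in the cache at step
$2t$ are those that the optional service holds at step~$t$. An original page
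that arrives in an odd step replaces a dummy page. The dummy page that arrives
in the next step replaces the page that the optional service bypasses or
evicts. If there is no such page, it replaces a dummy page. Thus $\JJ'_\psi$ is
feasible.

Lemma~\ref{l:stretch} and the calculation~\eqref{e:gap}, applied to the length
and the delay of $\JJ'_\psi$, complete the proof.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{atre}
Atre, N., Sherry, J., Wang, W., Berger, D.S.: Caching with delayed hits. In:
Proceedings of ACM SIGCOMM, pp. 495--513 (2020)

\bibitem{belady}
Belady, L.A.: A study of replacement algorithms for a virtual-storage computer.
IBM Systems Journal 5(2), 78--101 (1966)

\bibitem{chen}
Chen, J., Huang, X., Kanj, I.A., Xia, G.: Strong computational lower bounds via
parameterized complexity. Journal of Computer and System Sciences 72(8),
1346--1367 (2006)

\bibitem{servers}
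Chrobak, M., Karloff, H.J., Payne, T.H., Vishwanathan, S.: New results on
server problems. SIAM Journal on Discrete Mathematics 4(2), 172--181 (1991)

\bibitem{chrobak}
Chrobak, M., Woeginger, G.J., Makino, K., Xu, H.: Caching is hard -- even in
the fault model. Algorithmica 63(4), 781--794 (2012)

\bibitem{df}
Downey, R.G., Fellows, M.R.: Fixed-parameter tractability and completeness II:
On completeness for W[1]. Theoretical Computer Science 141, 109--131 (1995)

\bibitem{fs}
Folwarczn\'y, L., Sgall, J.: General caching is hard: Even with small pages.
arXiv:1506.07905 (2015)

\bibitem{gupta}
Gupta, A., Kumar, A., Panigrahi, D.: Caching with time windows and delays. SIAM
Journal on Computing 51(4) (2022)

\bibitem{gurushankar}
Gurushankar, K., Singer, N.G., Subercaseaux, B.: Latency guarantees for caching
with delayed hits. In: Proceedings of IEEE INFOCOM (2025)

\bibitem{lms}
Lokshtanov, D., Marx, D., Saurabh, S.: Known algorithms on graphs of bounded
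treewidth are probably optimal. ACM Transactions on Algorithms 14(2) (2018)

\bibitem{manohar}
Manohar, P., Williams, J.: Lower bounds for caching with delayed hits.
arXiv:2006.00376 (2020)

\bibitem{spieksma}
Spieksma, F.C.R.: On the approximability of an interval scheduling problem.
Journal of Scheduling 2(5), 215--227 (1999)

\bibitem{tovey}
Tovey, C.A.: A simplified NP-complete satisfiability problem. Discrete Applied
Mathematics 8(1), 85--89 (1984)

\end{thebibliography}

\end{document}
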